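\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}

\title{Ziegler closures of tubes and their generic modules}
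\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, as a topological space, the Ziegler closure of a tube in the Auslander-Reiten quiver of an artin algebra. The tube may contain both projective and injective modules. Its closure has one further point for each ray, one for each coray, and exactly one generic module. The last assertion answers a question of Gregory and is new even for homogeneous tubes. Over an algebraically closed field we show that the generic module comes from a one-parameter family of homogeneous tubes, whatever the representation type of the algebra.
\end{abstract}

The study of Ziegler closures of stable tubes goes back to Krause \cite{Kr} and Ringel \cite{Ri}. Gregory \cite[8.1, 8.2]{Gr} showed that, over a finite-dimensional algebra, the closure of a ray or coray tube consists of the tube, the direct limits along rays, the inverse limits along corays and finitely many generic modules. She asked whether there is only one generic module, noting that this was unknown even for homogeneous tubes \cite[Question 1]{Gr}. Uniqueness is known for particular algebras, such as the tame hereditary ones \cite{Ri}. Bushell \cite{Bu} computed the closures of some tubes containing both projectives and injectives, over algebras built by one-point extensions and coextensions, and there too the generic module is unique.

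Our main result, Theorem \ref{main}, says that over any artin algebra the closure of any tube with $p$ rays and $q$ corays has exactly $p+q+1$ points of infinite length, exactly one of which is generic. It also lists the closed subsets. Nothing is assumed about the mouth of the tube, and the tube need not be standard.

In section \ref{ends} we isolate the part of a tube far from its mouth, which we call a tubular end, and study the growth of finitely presented functors on it. In section \ref{limits} we identify the non-generic points. The maps along a ray need not be embeddings here, so we use a length estimate in place of the short embeddings of \cite{Gr}.

Uniqueness of the generic module is proved in section \ref{unique}. The argument imitates the construction of a rational function on a curve by allowing a pole of high order at one point.

In section \ref{families} the base field is algebraically closed. We show that the generic module is the generic fibre of a family of homogeneous tubes parametrised by a curve. So an algebra with one tube has infinitely many homogeneous tubes. For generic modules over tame algebras such families were constructed by Crawley-Boevey \cite{CB1}.

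The final section assembles the main theorem and discusses the other two questions in \cite{Gr}.

Throughout, $A$ is an artin algebra over a commutative artinian ring $k$, modules are right modules, and $\ell$ denotes length over $k$. We write $M^*:=\Hom_k(M,I_k)$, where $I_k$ is the minimal injective cogenerator, and $(W,-):=\Hom_A(W,-)$. ``Almost all'' means all but finitely many.

\section{Preliminaries}

The facts on purity recalled here can be found in \cite[Chapters 4, 5, 10, 12, 13]{PSL}; see also \cite{He1,CB2}.

By a \textbf{functor} we mean a finitely presented functor on finite-length modules, equivalently a pp-pair, extended to all modules so as to commute with direct limits. Functors form an abelian category $\cF$, and evaluation at a module is exact. Each functor has a resolution
\begin{equation}\label{res}
0\to (W_2,-)\to (W_1,-)\to (W_0,-)\to F\to 0
\end{equation}
with the $W_t$ of finite length. It also has a dual functor $F^\dagger$ on left modules, with $F(M^*)\cong F^\dagger(M)^*$ for all $M$.

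The \textbf{points} of the Ziegler spectrum are the indecomposable pure-injective modules, and the sets $\{N \mid F(N)\neq0\}$ are a basis of open sets. The spectrum is compact, and each finite-length point is open and closed. A point is \textbf{generic} if it has infinite length but is \textbf{endofinite}, that is, of finite length over its endomorphism ring. If $N$ is a point, a map $N\to M$ which is not a pure embedding strictly increases the pp-type of every non-zero element.

Closed sets $\cX$ correspond bijectively to Serre subcategories of $\cF$, by taking the functors which vanish on $\cX$. We write $\cF_\cX$ for the quotient category. A simple object $T$ of $\cF_\cX$ is non-zero on exactly one point $N\in\cX$. Moreover $T(N)$ is a simple $\End(N)$-module, and $\End(T)$ is anti-isomorphic to $\End(N)/\rad\End(N)$. Suppose that $\cF_\cX$ is a length category. Then $\cX$ is a finite set of endofinite points, in bijection with the simple objects, and any module killed by the Serre subcategory is a direct sum of copies of these points.

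A module $M$ is \textbf{$\Sigma$-pure-injective} if it has dcc on pp-definable subgroups. It is then a direct sum of points, and its cyclic $\End(M)$-submodules are pp-definable. Hence $M$ is semiartinian over $\End(M)$. The following lemma extends \cite[7.4]{Gr}.

\begin{lemma}\label{dual}
Let $P$ be an indecomposable $\Sigma$-pure-injective module and $S:=\End(P)$. If $S/\rad S$ has finite length over $k$, then $P^*$ is indecomposable.
\end{lemma}
\begin{proof}
We have $P^*\cong\Hom_S(P,S^*)$. The injective $S$-module $S^*$ has socle $(S/\rad S)^*$, which is simple by comparing lengths. So $S^*=I\oplus I'$, where $I$ is the injective hull of the simple $S$-module and $I'$ has zero socle. As $P$ is semiartinian, $\Hom_S(P,I')=0$. Thus $P^*$ is the local dual $\Hom_S(P,I)$. By a theorem of Herzog (\cite{He2}, see \cite[7.3]{Gr}), the local dual of an indecomposable $\Sigma$-pure-injective module is indecomposable.
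\end{proof}

A functor $F$ which vanishes on the injective modules is the cokernel of $(g,-)$ for some exact sequence of finite-length modules
\begin{equation}\label{ses}
0\to Z\xrightarrow{g} Z'\to C\to 0.
\end{equation}
Let $H$ be the kernel of $-\otimes_A C^*\to-\otimes_A Z'^*$. For $X$ of finite length,
\begin{equation}\label{defect}
\begin{gathered}
H(X)^*=\coker\big(\Hom(X,Z')\to\Hom(X,C)\big),\\
\ell H(X)=\ell F(\tau X).
\end{gathered}
\end{equation}
The second equality is Auslander's defect formula \cite[IV.4.1]{ARS}.

\section{Tubular ends and bounded functors}\label{ends}

\begin{definition}
Let $p,q\geq1$ and $h(i,j):=pj-qi$. A \textbf{tubular end} of type $(p,q)$ is a family $\cE$ of indecomposable finite-length modules $X_{i,j}$, indexed by the $(i,j)\in\Z^2$ with $h(i,j)\geq0$, such that
\begin{enumerate}
\item $X_{i,j}\cong X_{i',j'}$ if and only if $(i-i',j-j')\in\Z(p,q)$;
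\item whenever $h(i,j-1)\geq0$ there is an almost split sequence
\[0\to X_{i-1,j-1}\to X_{i,j-1}\oplus X_{i-1,j}\to X_{i,j}\to0.\]
\end{enumerate}
A \textbf{tube} of type $(p,q)$ is an Auslander-Reiten component almost all of whose modules lie in one tubular end of that type.
\end{definition}

This is the shape, away from the mouth, of the tubes of D'Este and Ringel \cite{DR}, and it is all that we use. A stable tube of rank $r$ has type $(r,r)$. The ray tube $Q(m;n_0,\dots,n_{m-1})$ of \cite[section 6]{Gr} has type $(\sum_i(n_i+1),m)$. To see this, enumerate lexicographically by $a\in\Z$ the pairs $(i,t)$ with $i\in\Z$ and $0\leq t\leq n_i$, and put $X_{a,b}:=S_i^t[b-i+c]$ for a large constant $c$. The duals $X_{-j,-i}^*$ of a tubular end form a tubular end of type $(q,p)$, so coray tubes are included too.

Fix a tubular end $\cE$. We call $h(i,j)$ the \textbf{height} of $X_{i,j}$. Only finitely many modules lie below any given height. Fixing $i$ gives a \textbf{ray}, which depends only on $i$ modulo $p$. Fixing $j$ gives a \textbf{coray}, which depends only on $j$ modulo $q$. A composite of irreducible maps $X_{i,j}\to X_{i,j+1}\to\cdots$ is a \textbf{ray map}, and a composite of irreducible maps $X_{i,j}\to X_{i+1,j}\to\cdots$ is a \textbf{coray map}.

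For an arbitrary choice of irreducible maps along each ray and each coray, put
\[P_i:=\varinjlim_j X_{i,j},\qquad Q_j:=\varprojlim_i X_{i,j},\]
and let $\iota_j:X_{i,j}\to P_i$ be the canonical map. Each $Q_j$ is the dual of a direct limit along a ray of the dual end.

A \textbf{rectangle} on $[i',i]\times[j,n]$ is a commutative grid of irreducible maps between the modules with these indices, in which each small square gives an almost split sequence. Its \textbf{height} is $h(i,j)$, and its outer square is
\[\xymatrix@=22pt{X_{i',n}\ar[r]^{\lambda}&X_{i,n}\\ X_{i',j}\ar[u]\ar[r]&X_{i,j}\ar[u]_{\mu}}\]
We call $\mu$ its right side and $\lambda$ its top. The two middle terms of an almost split sequence in $\cE$ are non-isomorphic, so any two irreducible maps from them to the end term form a minimal right almost split map. Taking kernels repeatedly, we can therefore extend any choice of irreducible maps along the right side and the top to a rectangle. Dually, we can extend any choice along the other two sides by taking cokernels.

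The functor $(W,-)$ is exact on an almost split sequence whose end term is not a summand of $W$. By \eqref{res}, each functor $F$ thus has a threshold $h_F\geq 0$ such that $F$ takes the outer square of every rectangle of height at least $h_F$ to a square which is a pullback and a pushout. In such a square, parallel sides have isomorphic kernels and isomorphic cokernels. For the forgetful functor we take $h_F=0$.

\begin{lemma}\label{growth}
For each functor $F$ there are integers $\chi(F),c_F\geq0$ such that
\begin{enumerate}
\item $\ell F(X_{i,j+q})=\ell F(X_{i,j})+\chi(F)$ whenever $h(i,j)\geq h_F$;
\item $\ell\ker F(\mu)\leq c_F$ for each ray map $\mu$ starting at height at least $h_F$;
\item $\ell\coker F(\lambda)\leq c_F$ for each coray map $\lambda$ ending at height at least $h_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
From height $h_F$ on, $\ell F(X_{i,j+1})-\ell F(X_{i,j})$ is independent of $i$, so it depends only on $j$ modulo $q$. Summing over a period gives (1), and $\chi(F)\geq0$ because lengths are non-negative. For (2) and (3), make the given map a side of a rectangle of height in $[h_F,h_F+p+q)$ and pass to the parallel side. This shows that we may take for $c_F$ the maximum of $\ell F(X)$ over the $X\in\cE$ of height less than $h_F+p+q$.
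\end{proof}

The function $\chi$ is additive on exact sequences; it is a character in the sense of \cite{CB2}. Call $F$ \textbf{bounded} if $\chi(F)=0$, that is, if $\ell F(X)$ is bounded on $\cE$. Then $F(P_i)$ has finite length. If $F$ is unbounded, then $\ell F(X)$ tends to infinity with the height of $X$, and by (2) so does $\ell\im F(\iota_j)$. In that case $F(P_i)$ and, dually, $F(Q_j)$ have infinite length.

\begin{lemma}\label{bounded}
Let $B$ be a bounded functor.
\begin{enumerate}
\item Each map $X_{i,j}\to X_{i,n}$ of the system defining $P_i$ is the right side of a rectangle whose top $\lambda$ satisfies $B(\iota_n\lambda)=0$.
\item If $B$ is a quotient of $F$ and $h(i,j)\geq h_F$, then $F(X_{i,j})\to B(P_i)$ is surjective.
\item $\ell B(X_{i,n})=\ell B(P_i)+\ell B(Q_n)$ whenever $h(i,n)$ is large enough.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $m\geq 1$ with $\ell B(X)\leq m$ on $\cE$. In a rectangle with $i-i'\geq mp$ and $n-j\geq mq$, the diagonal $X_{i',j}\to X_{i,n}$ factors through
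\[X_{i',j}\to X_{i'+p,j+q}\to\cdots\to X_{i'+mp,j+mq}.\]
Up to isomorphism, this is a product of $m$ radical endomorphisms of $X_{i',j}$. So $B$ kills the diagonal.

For (1), take a rectangle on $[i-mp,i]\times[j,n+mq]$ whose right side belongs to the given system, and keep the rows up to $n$. For (2), use this rectangle for each $n\geq j$: we have $F(X_{i,n})=\im F(\mu)+\im F(\lambda)$, and the second term dies in $B(P_i)$.

For (3), consider a rectangle of height at least $h_B$ with $i-i'\geq mp$ and $n-j\geq mq$. As $B$ kills its diagonal,
\begin{equation}\label{split}
B(X_{i,n})=\im B(\mu)\oplus\im B(\lambda).
\end{equation}
Thus $\ell\im B(\mu)=\ell\coker B(\lambda)$. After applying $B$, all rows of a rectangle have isomorphic cokernels. Using taller rectangles, we see that if $\mu$ belongs to the system defining $P_i$, then $\ell\im B(\mu)$ is the same for all $n\geq j+mq$. It therefore equals $\ell\im B(\iota_j)$, which is $\ell B(P_i)$ by (2). Dually, at large heights $\ell\im B(\lambda)=\ell B(Q_n)$ if $\lambda$ belongs to the system defining $Q_n$. The right side and the top may be prescribed independently, so \eqref{split} gives (3).
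\end{proof}

\section{Limits along rays and corays}\label{limits}

Let $\cZ$ be the closed set corresponding to the Serre subcategory of functors which vanish on almost all of $\cE$. These functors vanish on every $P_i$ and $Q_j$. Since finite-length points are open and closed, $\cZ$ contains none of them, and the Ziegler closure of $\cE$ is $\cE\cup\cZ$. Let $\cG\subseteq\cZ$ be the closed set corresponding to the bounded functors.

\begin{lemma}\label{layers}
The modules $P_i$ and $Q_j$ have infinite length. The category $\cF_\cG$ is a non-zero length category, so $\cG$ is a finite non-empty set of generic modules. Bounded functors have finite length in $\cF_\cZ$.
\end{lemma}
\begin{proof}
If the forgetful functor were bounded, all $P_i$ and $Q_j$ would have finite length. Their indecomposable summands would lie in $\cZ$, so they would be zero, contrary to \ref{bounded}(3). So the forgetful functor is unbounded, which gives the first claim and $\cF_\cG\neq0$. The additive function $\chi$ is a positive integer on each non-zero object of $\cF_\cG$, so this is a length category. On bounded functors, $B\mapsto\sum_{i=1}^p\ell B(P_i)+\sum_{j=1}^q\ell B(Q_j)$ is additive, and by \ref{bounded}(3) it vanishes only if $B$ is zero in $\cF_\cZ$.
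\end{proof}

\begin{lemma}\label{nogeneric}
Each $P_i$ is $\Sigma$-pure-injective and has no direct summand in $\cG$.
\end{lemma}
\begin{proof}
Write $P:=P_i$. Let $\varphi_1\geq\varphi_2\geq\cdots$ be pp-formulas. After dropping finitely many, $\chi(\varphi_n)$ is constant, so each $\varphi_1/\varphi_n$ is a bounded quotient of $\varphi_1$. By \ref{bounded}(2), $\ell(\varphi_1/\varphi_n)(P)$ is bounded independently of $n$. Hence $P$ is $\Sigma$-pure-injective.

Choose $j_1$ with $h(i+p,j_1)\geq0$. By taking cokernels, extend the system defining $P$ to an infinite rectangle on $[i,i+p]\times[j_1,\infty)$. Repeat this with its right side, starting the $r$th rectangle in row $j_1+(r-1)q$. The direct limits along the vertical sides form a sequence
\begin{equation}\label{tower}
P=P^{(0)}\to P^{(1)}\to P^{(2)}\to\cdots,
\end{equation}
in which each term is a direct limit along the $i$th ray. Every element of $P$ is eventually sent to zero. Indeed, $X_{i,j}\to P^{(r)}$ factors through $X_{i,j}\to X_{i+rp,j+rq}$, a product of $r$ radical endomorphisms.

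We claim that there is a constant $c$ such that, for all $r$ and all pp-formulas $\psi$ in one variable,
\begin{equation}\label{kerbound}
\ell\ker\big(P^{(r)}/\psi(P^{(r)})\to P^{(r+1)}/\psi(P^{(r+1)})\big)\leq c.
\end{equation}
It suffices to prove the same bound for each row $\lambda:X=X_{a,j}\to X_{a+p,j}$. Follow $\lambda$ by a ray map to $X_{a+p,j+q}\cong X$, obtaining $\theta\in\End(X)$. By \ref{growth} for the forgetful functor $F$, we have $\ell\coker\theta\leq c:=2c_F+\chi(F)$. On $X/\psi(X)$ the kernel of $\theta$ contains that of $\lambda$, and has the same length as the cokernel of $\theta$, which is at most $c$. This proves the claim.

Suppose that $G\in\cG$ is a summand of $P$. There is an $r$ such that $G\to P^{(r)}$ is a pure embedding but $f:G\to P^{(r+1)}$ is not. Let $\sigma(G)$ be a minimal non-zero pp-definable subgroup. It is the simple module over the local ring $\End(G)$, so it has infinite length over $k$, because $G$ is generic. For $0\neq a\in\sigma(G)$ there is a pp-formula $\psi_a\leq\sigma$ which holds of $f(a)$ but not of $a$. By minimality $\psi_a(G)=0$. Take finitely many such $a$ spanning a $k$-module $U$ of length greater than $c$, and let $\psi$ be the sum of their $\psi_a$. Then $\psi(G)=0$, so by purity $U$ embeds in $P^{(r)}/\psi(P^{(r)})$. But $f(U)\subseteq\psi(P^{(r+1)})$, contradicting \eqref{kerbound}.
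\end{proof}

\begin{proposition}\label{points}
The modules $P_1,\dots,P_p,Q_1,\dots,Q_q$ are indecomposable, pure-injective, pairwise non-isomorphic and not generic. They are exactly the points of $\cZ\setminus\cG$, and up to isomorphism they do not depend on the choice of irreducible maps. Each $\End(P_i)/\rad\End(P_i)$ has finite length over $k$, and each $Q_j$ has acc on pp-definable subgroups.
\end{proposition}
\begin{proof}
Let $B$ be bounded and $f:P_i\to P_{i'}$. Choose $X=X_{i,j}$ and $X'=X_{i',j'}$ of heights at least $h_B$ and differing by less than $p$, with canonical maps $\iota$ and $\iota'$. We claim that
\begin{equation}\label{lift}
B(f\iota)=B(\iota'u)\quad\text{for some }u:X\to X'.
\end{equation}
Factor $f\iota$ through a map $s:X\to X_{i',n}$ with $n\geq j'$, and take the rectangle of \ref{bounded}(1) with right side $\mu:X'\to X_{i',n}$. Its almost split sequences end at heights greater than that of $X$. So $(X,-)$ is exact on them and $s=\mu u+\lambda s'$. This proves \eqref{lift}.

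Take $i=i'$ and $X=X'$. The map $B(\iota)$ is surjective by \ref{bounded}(2), and $u$ is nilpotent or invertible. Hence $B(f)$ is nilpotent or surjective. In particular $B(e)$ is $0$ or $1$ for each idempotent $e$. By \ref{nogeneric}, every non-zero summand of $P_i$ has a summand in $\cZ\setminus\cG$, so some bounded functor is non-zero on it. If $P_i$ were a sum of two non-zero modules, the direct sum of two such functors would give a contradiction. So $P_i$ is indecomposable.

Now fix a bounded $B$ with $B(P_i)\neq0$. As $B(P_i)$ has finite length over $k$, so has $\End(P_i)/\rad\End(P_i)$. Since $P_i$ has infinite length, it is not endofinite. If $f:P_i\to P_{i'}$ is an isomorphism, apply \eqref{lift} to $f$ and $f^{-1}$ to get $0\neq B(\iota)=B(\iota u'u)$ with $u':X'\to X$. Then $u'u$ is not nilpotent, so $X\cong X'$ and $i\equiv i'$ modulo $p$.

By \ref{layers}, every point of $\cZ\setminus\cG$ is the only point of $\cZ$ on which some bounded functor $T$, simple in $\cF_\cZ$, is non-zero. By \ref{bounded}(3), $\ell T(P_i)$ is independent of the choice of maps. Hence so is $P_i$.

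Apply all this to the dual end. By \ref{dual}, each $Q_j$ is indecomposable. Being the dual of a $\Sigma$-pure-injective module, it is pure-injective with acc on pp-definable subgroups. The duals of the functors $T$ for the dual end show that the $Q_j$ lie outside $\cG$ and are pairwise non-isomorphic. A module with both chain conditions is endofinite. So no $Q_j$ is isomorphic to a $P_i$, and no $Q_j$ is endofinite, since its predual is not.

Finally, each $T$ as above is non-zero on some $P_i$ or $Q_j$, by \ref{bounded}(3). So these modules exhaust $\cZ\setminus\cG$.
\end{proof}

\section{Uniqueness of the generic module}\label{unique}

\begin{lemma}\label{Y}
There is a finite-length module $Y$ such that every map from a module in $\cE$ to a module in $\cG$ factors through $\add Y$.
\end{lemma}
\begin{proof}
Let $\sigma_i(P_i)$ be a minimal non-zero pp-definable subgroup. It is a simple $\End(P_i)$-module, so has finite length by \ref{points}. Thus $\sigma_i$ is bounded and vanishes on $\cG$, whereas $\sigma_i(X_{i,j})\neq0$ for large $j$. So there is an $h_0\geq 0$ such that no module in $\cE$ of height at least $h_0$ embeds in a finite direct sum of modules in $\cG$.

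For $W\in\cE$, let $\overline W$ be the quotient of $W$ by the intersection of the kernels of all maps to modules in $\cG$. It embeds in such a direct sum. Let $Y$ be the direct sum of the $\overline W$ with $W$ of height less than $h_0+p+q$. Then $Y$ has no summand in $\cE$ of height at least $h_0$.

We prove the assertion for $f:W\to G$ by induction on the height of $W$. It holds below $h_0+p+q$ by construction. Otherwise there is an almost split sequence
\[0\to L\xrightarrow{\alpha}W\oplus W'\xrightarrow{\beta}L'\to0\]
in which $L$ and $L'$ have heights at least $h_0$ and smaller than that of $W$. By induction $(f,0)\alpha=vu$ with $u:L\to Y^r$. As $L$ is not a summand of $Y$, we have $u=u'\alpha$. Then $(f,0)-vu'$ factors through $L'$, hence through $\add Y$ by induction.
\end{proof}

For $W$ of finite length, let $B_W$ be the quotient of $(W,-)$ by the maps which factor through $\add Y$. It is finitely presented, by means of a left $\add Y$-approximation of $W$, and $B_W(Y)=0$. By \ref{Y}, $B_W$ is bounded when $W\in\cE$.

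\begin{lemma}\label{avoid}
Let $M$ have finite length. Each simple object of $\cF_\cG$ is represented by a functor which vanishes on $M$.
\end{lemma}
\begin{proof}
If $F(X)\neq0$ for an indecomposable summand $X$ of $M$, then $F$ has as a subquotient the simple functor supported at $X$, which is finitely presented and bounded. By induction on $\ell F(M)$, every functor $F$ has a finite filtration whose factors are bounded or vanish on $M$. If $F$ is simple in $\cF_\cG$, exactly one factor is unbounded.
\end{proof}

\begin{lemma}\label{normal}
Given a rectangle on $[i',i]\times[j,n]$ and an indecomposable finite-length module $W$, every $s:W\to X_{i,n}$ has one of the forms
\[s=\mu s_1+\lambda s_2\qquad\text{or}\qquad s=\mu s_1+\lambda s_2+\delta u.\]
Here $u:W\to X_{a,b}$ is an isomorphism, $i'<a\leq i$, $j<b\leq n$, and $\delta:X_{a,b}\to X_{i,n}$ is the map of the rectangle.
\end{lemma}
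\begin{proof}
At a vertex $v$ outside the left column and the bottom row, a non-isomorphism $W\to X_v$ factors through the two preceding vertices. Working backwards from $(i,n)$ gives $s=\mu s_1+\lambda s_2+\sum_v\delta_vu_v$, where the $u_v$ are isomorphisms. The vertices in this sum differ by multiples of $(p,q)$. If $v$ is the one with the largest coordinates, every other $\delta_{v'}$ factors through $\delta_v$ by a non-isomorphism. So the sum, if non-empty, is $\delta_vu$ with $u$ an isomorphism.
\end{proof}

Fix a functor $T$ which is simple in $\cF_\cG$ and vanishes on $\tau Y$ and on the injective modules. Present it by a sequence \eqref{ses}, and let $H$ be the associated functor. By \eqref{defect}, $H$ is unbounded and $H(Y)=0$.

Write $X_n:=X_{0,n}$ and $P:=P_0$, and choose $j_0$ with $h(0,j_0)\geq h_H$. Since $H(P)$ has infinite length, there are $j_1>j_0$ and a $k$-linear map $\gamma:H(P)\to I_k$ with
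\[\gamma H(\iota_{j_0})=0,\qquad \gamma H(\iota_{j_1})\neq0.\]
For $n\geq j_1$, represent $\gamma H(\iota_n)\in H(X_n)^*$ by a map $X_n\to C$, using \eqref{defect}. Form the pullback
\[\xymatrix@=20pt{0\ar[r]&Z\ar@{=}[d]\ar[r]&E_n\ar[d]^{g_n}\ar[r]^{\pi_n}&X_n\ar[d]\ar[r]&0\\
0\ar[r]&Z\ar[r]^{g}&Z'\ar[r]&C\ar[r]&0.}\]
As $E_n\to C$ factors through $Z'$, we have $\gamma H(\iota_n\pi_n)=0$.

\begin{lemma}\label{RR}
Let $F$ be a functor.
\begin{enumerate}
\item Both $\ell\coker F(\pi_n)$ and $|\ell F(E_n)-\ell F(X_n)|$ are bounded in $n$.
\item If $y\in F(E_n)$ generates a bounded subfunctor of $F$, then $F(\iota_n\pi_n)(y)$ lies in $\im F(\iota_{j_1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $F=(W,-)$, the kernel of $F(\pi_n)$ is $\Hom(W,Z)$ and its cokernel embeds in $\Ext^1(W,Z)$. The general case follows from \eqref{res}.

(2) Let $B$ be the subfunctor generated by $y$. It suffices to show that $\im B(\iota_ns)\subseteq\im B(\iota_{j_1})$ for the restriction $s$ of $\pi_n$ to each indecomposable summand $W$ of $E_n$. By \ref{bounded}(1), there is a rectangle with right side $\mu:X_{j_0}\to X_n$ such that $\iota_n\lambda$ is killed by $B$, and also by $B_W$ if $W\in\cE$. Decompose $s$ as in \ref{normal}. The term $\iota_n\mu s_1$ factors through $\iota_{j_1}$, and $B$ kills $\iota_n\lambda s_2$. A term $\iota_n\delta u$ with $b\leq j_1$ also factors through $\iota_{j_1}$.

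Suppose that there is a term $\delta u$ with $b>j_1$. Then $W\in\cE$, so $\iota_n\lambda s_2$ factors through $\add Y$ and is killed by $H$. We also have $\gamma H(\iota_n\mu)=0$ and $\gamma H(\iota_ns)=0$. Hence $\gamma H(\iota_n\delta)=0$. By the choice of $j_0$, the module $H(X_b)$ is the sum of the images of $H(X_{a,b})$ and $H(X_{j_0})$. So $\gamma H(\iota_b)=0$, contradicting $\gamma H(\iota_{j_1})\neq0$.
\end{proof}

\begin{theorem}\label{one}
Every functor which vanishes on $Y$ is a direct sum of copies of $T$ in $\cF_\cG$. Consequently $\cG$ consists of a single generic module $G$.
\end{theorem}
\begin{proof}
Suppose that $F(Y)=0$. Let $F'\subseteq F$ represent the sum of all subobjects of $F$ in $\cF_\cG$ isomorphic to $T$, and suppose that $\overline F:=F/F'$ is unbounded.

The kernel of $F(g_n)$ has colength at most $\ell F(Z')$ in $F(E_n)$. By \ref{RR}(1), the length of its image in $\overline F(P)$ under $\iota_n\pi_n$ tends to infinity with $n$. So for large $n$ there is a $y\in F(E_n)$ with $F(g_n)(y)=0$ whose image in $\overline F(P)$ lies outside $\im\overline F(\iota_{j_1})$. Let $F''\subseteq F$ be the image of the corresponding map $y:(E_n,-)\to F$. By \ref{RR}(2), the image of $F''$ in $\overline F$ is unbounded.

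Now put
\[\Phi:=(E_n,-)\big/\big(\im(g_n,-)+\im(\pi_n,-)\big).\]
Restriction to $Z$ embeds $\Phi$ in $T$: if $f:E_n\to M$ restricts to $f'g$, then $f-f'g_n$ factors through $\pi_n$. The map $y$ kills $\im(g_n,-)$ by construction. It kills $\im(\pi_n,-)$ in $\cF_\cG$, because every map from $X_n$ to a module in $\cG$ factors through $\add Y$ and $F(Y)=0$. Thus in $\cF_\cG$ the object $F''$ is a non-zero subquotient of $T$. So it is isomorphic to $T$, yet it is not contained in $F'$. This contradiction proves the first assertion. By \ref{avoid}, $T$ is then the only simple object of $\cF_\cG$.
\end{proof}

\section{Homogeneous tubes from tubular ends}\label{families}

In this section $k$ is an algebraically closed field. We keep the notation of section \ref{unique} and put $D:=\End(G)/\rad\End(G)$, a division algebra of infinite dimension over $k$.

\begin{proposition}\label{field}
$D$ is a finitely generated field extension of $k$ of transcendence degree one.
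\end{proposition}
\begin{proof}
We work with the anti-isomorphic ring $D':=\End(T)$, taken in $\cF_\cG$.

We first embed $D'$ in a matrix ring, using an action of $k[[x]]$ as in \cite{Kr}. For large $r$, the map $P\to P^{(r)}$ of \eqref{tower} has a non-zero finite-dimensional kernel, and $P^{(r)}\cong P$ by \ref{points}. This gives $x\in\rad\End(P)$ with finite-dimensional kernel. As $P$ is semiartinian over $\End(P)$, the map $x$ is locally nilpotent. So $P$ is an artinian $k[[x]]$-module.

The functor $\Hom_{k[[x]]}(k((x)),-)$ is exact on artinian modules and kills exactly those of finite length. It therefore sends $P$ to a non-zero $A$-module, finite-dimensional over $k((x))$, on which all bounded functors vanish. This module has a form $M$ over a subfield $L$ finitely generated over $k$. Then $M$ is a direct sum of copies of $G$, and $D'$ acts $L$-linearly on $T(M)\neq0$. So $D'$ embeds in a matrix ring over $L$. By Kaplansky's theorem it is finite-dimensional over its centre. The centre embeds in a finite extension of $L$, so it is finitely generated over $k$, and it is not $k$. By Tsen's theorem, it remains to show that the centre has no two algebraically independent elements.

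Choose $E_n\to G^{r_n}$ whose components generate $\Hom(E_n,G)$ over $\End(G)$, and let $U_n$ be the image of $T(E_n)$ in the $D'$-vector space $T(G)^{r_n}$. An element of $T(E_n)$ with image zero generates a bounded subfunctor. So $\dim_k U_n\to\infty$ by \ref{RR}. An element $d\in D'$ is represented by a map $T'\to T/B$, where $T/T'$ and $B$ are bounded subquotients of $T$. It sends the image of $T'(E_n)$ into $U_n$. Hence
\[\dim_k(U_n+dU_n)/U_n\leq\dim_k(T/T')(E_n),\]
which is bounded in $n$ by \ref{RR}(1).

We finish with a standard isoperimetric estimate. Suppose that $d_1,d_2$ are central and algebraically independent, and let $c$ be the above bound for both. Embed the torsion-free $k[d_1,d_2]$-module generated by $U_n$ in a free module. Fix a monomial order, and let $\Sigma$ be the set of leading monomials of $U_n$. Then $|d_t\Sigma\setminus\Sigma|\leq c$ for $t=1,2$. So $\Sigma$ meets at most $c$ lines in each of the two coordinate directions, and $\dim_kU_n=|\Sigma|\leq c^2$. This is a contradiction.
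\end{proof}

The ring $R:=D\otimes_kD$ is now a Dedekind domain. Let $\Delta\neq0$ be the kernel of the multiplication $R\to D$. The second Hochschild cohomology of $D$ vanishes and $\rad\End(G)$ is nilpotent, so $\End(G)\to D$ splits as a map of algebras. Fix a splitting. Then $G$ is a finite-dimensional module over $A_D:=A\otimes_kD$. Also $\dim_DT(G)=1$, and $\dim_DF(G)=\chi(F)/\chi(T)$ for every functor $F$.

For finite-dimensional $A_D$-modules $M,M'$, consider the finitely generated $R$-module
\[\cM(M,M'):=M\otimes_A\Hom_D(M',D).\]
Its dual over the second copy of $D$ is $\Hom_A(M,M')$, and the dual of $\cM/\Delta\cM$ is $\Hom_{A_D}(M,M')$. The module $\cM$ is the direct sum of its torsion submodule and a projective module. So the largest divisible $R$-submodule of $\Hom_A(M,M')$ is the annihilator of the torsion submodule.

\begin{lemma}\label{divisible}
Let $G'$ be a finite-dimensional $A_D$-module which over $A$ is a direct sum of copies of $G$. Every $A$-linear map $f:G\to G'$ which is not a split embedding lies in the divisible part of $\Hom_A(G,G')$. Moreover, the torsion submodule of $\cM(G,G)$ is isomorphic to $R/\Delta$.
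\end{lemma}
\begin{proof}
Let $W\subseteq G$ be an $A$-submodule of finite length. By \ref{one}, $\rad\End(G)$ kills $B_W(G)$. All components of $f$ lie in this radical, so $f|_W$ factors through $\add Y$. It therefore lifts along the $D$-linear evaluation map
\[Y\otimes_k\Hom_A(Y,G')\to G'.\]
As $W$ varies, the sets of lifts form an inverse system of non-empty finite-dimensional affine spaces over $D$. The inverse limit is non-empty, so $f$ itself lifts. Thus $f$ lies in the image of an $R$-linear map from a sum of copies of $\Hom_A(G,Y\otimes_kD)$. This module is divisible, because $\cM(G,Y\otimes_kD)=(G\otimes_AY^*)\otimes_kD$ is free.

Take $G'=G$. The divisible part contains $\rad\End(G)$, and equals it because $\End(G)/\rad\End(G)=R/\Delta$ has no non-zero divisible submodule. Dualising gives the last assertion.
\end{proof}

\begin{proposition}\label{tau}
The $A_D$-module $G$ is isomorphic to its Auslander-Reiten translate $G'$ over $A_D$.
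\end{proposition}
\begin{proof}
Let $F$ be any functor vanishing on the injectives, and let $H$ be associated to it as in \eqref{defect}. Then $\chi(H)=\chi(F)$, and the defect formula over $A_D$ gives
\[\dim_DF(G')=\dim_DH(G)=\dim_DF(G).\]
The $A$-module $G'$ is endofinite, so is a direct sum of points. The set consisting of $G$ and the indecomposable injectives is closed, so by the displayed equality no other points occur. An embedding $I\to G'$ of an indecomposable injective $A$-module would induce a map $I\otimes_kD\to G'$ which is non-zero on the simple socle. This would give an injective summand of a translate, which is impossible. So over $A$ the module $G'$ is a direct sum of copies of $G$. As $\dim_DT(G')=1$, we get $\dim_DG'=\dim_DG$.

For a module $M$ with minimal projective presentation $\Pi_1\to \Pi_0\to M$, the number
\[\dim\Hom(M,M')-\dim\Hom(M',\tau M)\]
equals $\dim\Hom(\Pi_0,M')-\dim\Hom(\Pi_1,M')$ \cite[IV.4.3]{ARS}. Apply this over $D$ with $M=M'=G$. Then apply it over the fraction field of $R$, with $M$ and $M'$ the extensions of $G$ along the two embeddings of $D$. Minimal presentations are preserved by these extensions, so the two numbers agree:
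\[\dim_D\End_{A_D}(G)-\dim_D\Hom_{A_D}(G,G')=\rk\cM(G,G)-\rk\cM(G,G').\]
By \ref{divisible}, $\dim_D\End_{A_D}(G)=\rk\cM(G,G)+1$. Therefore
\[\dim_D\Hom_{A_D}(G,G')=\rk\cM(G,G')+1.\]
So some $A_D$-linear map $G\to G'$ is non-zero on the torsion submodule of $\cM(G,G')$. By \ref{divisible} it is injective, and hence bijective.
\end{proof}

\begin{theorem}\label{curve}
Let $A$ be a finite-dimensional algebra over an algebraically closed field, and let $G$ be the generic module of a tubular end. There are a smooth affine curve, with coordinate ring $\cO$ and function field $D=\End(G)/\rad\End(G)$, and an $\cO$-$A$-bimodule $N$, free of finite rank over $\cO$, such that
\begin{enumerate}
\item $D\otimes_\cO N\cong G$;
\item for each maximal ideal $\m$ of $\cO$, the modules $N/\m^nN$, $n\geq1$, form a homogeneous tube;
\item these tubes are pairwise distinct, and $G$ is the generic module of each.
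\end{enumerate}
In particular, if $A$ has a tube then it has infinitely many homogeneous tubes.
\end{theorem}
\begin{proof}
Choose $\cO$ and $N$ satisfying (1). We shall repeatedly remove finitely many points from the curve. Write $N_\m[n]:=N/\m^nN$. By \ref{divisible} and finite presentation, we may assume that the $\cO\otimes_k\cO$-module $N\otimes_A\Hom_\cO(N,\cO)$ is the direct sum of the diagonal $\cO$ and a projective module, of rank $\rho$ say. Tensoring with $\cO/\m^n\otimes_k(\cO/\m'^{n'})^*$ gives
\begin{equation}\label{hom}
\dim\Hom_A(N_\m[n],N_{\m'}[n'])=\rho nn'+\begin{cases}\min(n,n')&\text{if }\m=\m',\\0&\text{otherwise.}\end{cases}
\end{equation}
So the fibres $N_\m[1]$ are pairwise non-isomorphic, and we may assume that none is projective.

The kernel and cokernel of a map of finitely generated $\cO$-modules commute with passage to almost all fibres. Now $\dim_DT(G)=1$, and $\End_{A_D}(G)$ is the sum of $D$ and a nilpotent ideal. So we may assume that each fibre is indecomposable and that $\dim T(N_\m[1])=1$. Specialising a projective presentation of $G$ and using \ref{tau}, we may also assume that $N_\m[1]$ is the direct sum of $\tau N_\m[1]$ and an injective module. Hence $\tau N_\m[1]\cong N_\m[1]$.

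By Hoshino's theorem \cite{Ho}, over a connected algebra which is not a local Nakayama algebra, every $\tau$-invariant indecomposable module lies in a homogeneous tube. The block of the fibres is representation-infinite, so $N_\m[1]$ is the module $M_l$ of some homogeneous tube $M_1,M_2,\dots$. These tubes are distinct, since a homogeneous tube has at most one module in each dimension. For almost all of them, $T$ is exact on every almost split sequence. Then $1=\dim T(M_l)=l\dim T(M_1)$, so we may assume that $l=1$.

Suppose that $N_\m[t]\cong M_t$ for $t\leq n$. Tensoring $N$ with an almost split sequence of $\cO$-modules gives an exact sequence
\[0\to N_\m[n]\to N_\m[n-1]\oplus N_\m[n+1]\to N_\m[n]\to0.\]
By \eqref{hom}, the endomorphisms of $N_\m[n]$ which lift to the middle term form a right ideal of codimension one, which must be the radical. Since $\tau M_n\cong M_n$, the sequence is almost split \cite[V.2.2]{ARS}. So $N_\m[n+1]\cong M_{n+1}$, proving (2).

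Finally, Smith normal form over $\cO_\m$ shows that, for $W$ of finite length, $\dim\Hom(W,N_\m[n])-n\dim_D\Hom(W,G)$ is bounded in $n$. By \eqref{res}, a functor is bounded on this tube exactly when it vanishes on $G$. This proves (3).
\end{proof}

\section{Ziegler closures of tubes}

We return to an arbitrary artin algebra.

\begin{theorem}\label{main}
Let $\mathcal C$ be a tube, or a tubular end, of type $(p,q)$ over an artin algebra. The Ziegler closure of $\mathcal C$ consists of the following pairwise non-isomorphic modules:
\begin{enumerate}
\item the modules in $\mathcal C$;
\item the direct limits $P_1,\dots,P_p$ along the rays, which are $\Sigma$-pure-injective;
\item the inverse limits $Q_1,\dots,Q_q$ along the corays, which have acc on pp-definable subgroups;
\item exactly one generic module $G$.
\end{enumerate}
The limits do not depend on the choice of irreducible maps. A subset $\cX$ of the closure is closed if and only if
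\begin{enumerate}
\item[(a)] $\cX$ contains the limit of each ray or coray of which it contains infinitely many modules, and
\item[(b)] $\cX$ contains $G$ whenever it is infinite or contains some $P_i$ or $Q_j$.
\end{enumerate}
The closure has Cantor-Bendixson rank $2$ and m-dimension $2$.
\end{theorem}
\begin{proof}
Finite-length points are open and closed, so we may assume that $\mathcal C=\cE$. The list of points is given by \ref{nogeneric}, \ref{points} and \ref{one}.

A functor which is non-zero on $P_i$ is non-zero on almost all of the $i$th ray. Conversely, by \ref{layers} there is a bounded functor which is non-zero on $P_i$ and on no other point of $\cZ$. By \ref{bounded}(3), at large heights it is non-zero precisely on the $i$th ray. So the sets consisting of $P_i$ and a tail of its ray form a neighbourhood basis of $P_i$. The dual statement holds for $Q_j$.

A functor which is non-zero on $G$ is unbounded. It is therefore non-zero on all $P_i$ and $Q_j$ and on almost all of $\cE$. So the neighbourhoods of $G$ are the complements of the finite subsets of $\cE$. This gives (a), (b) and the Cantor-Bendixson rank.

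Functors vanishing on almost all of $\cE$ have finite length in $\cF_{\cE\cup\cZ}$. Together with \ref{layers}, this shows that the m-dimension is at most $2$. When it is defined, the m-dimension equals the Cantor-Bendixson rank \cite[5.3.60]{PSL}.
\end{proof}

Gregory also asked whether isomorphic components can have non-homeomorphic closures, and whether the closure of a component always has finite m-dimension \cite[Questions 2 and 3]{Gr}. For tubes, \ref{main} answers both.

\begin{cor}
An isomorphism of valued translation quivers between tubes over two artin algebras extends to a homeomorphism of their Ziegler closures. If almost all modules of an infinite component lie in finitely many tubular ends, then its closure has m-dimension $2$.
\end{cor}
\begin{proof}
Conditions (a) and (b) refer only to the translation quiver, and closure commutes with finite unions.
\end{proof}

For general components the answer to the question on m-dimension is negative.

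\begin{proposition}
The closure of the preprojective component of the quiver with two vertices and three parallel arrows does not have m-dimension.
\end{proposition}
\begin{proof}
By compactness, the infinite-length points of the closure form a non-empty closed set. If the closure had m-dimension, the last layer of the Krull-Gabriel filtration for this set would give an endofinite point $N$ in it. Let $d\in\Z^2\setminus\{0\}$ record the lengths over $\End(N)$ of the two vector spaces of $N$. For finite-dimensional $X$, the Euler form $\langle\underline{\dim}X,d\rangle$ is the length of $\Hom(X,N)$ minus that of $\Ext^1(X,N)$.

If $X$ is preprojective, then $\Ext^1(X,-)$ vanishes on almost all preprojectives, so on $N$. If $X$ is regular, then $(X,-)$ vanishes on all preprojectives, so on $N$. Thus, for $\Pi$ indecomposable projective and $X$ regular of dimension vector $(1,1)$,
\[\langle\underline{\dim}\,\tau^{-n}\Pi,d\rangle\geq0\geq\langle\underline{\dim}\,\tau^{-n}X,d\rangle\quad\text{for all }n\geq0.\]
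Both sequences of dimension vectors converge in direction to the same eigenvector $v$ of the Coxeter transformation, and $v$ has irrational slope. So $\langle v,d\rangle=0$. As the Euler form is integral and non-degenerate, $d=0$, a contradiction.
\end{proof}

We have proved Theorem \ref{curve} only over algebraically closed fields, and the proof does not identify the curve. This leaves two questions.

\begin{question}
Does every artin algebra with a tube have infinitely many stable tubes sharing its generic module?
\end{question}

\begin{question}
For tame algebras the curve in Theorem \ref{curve} is rational \cite{CB1}. Can it have positive genus for a wild algebra?
\end{question}

\end{document}
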